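\documentclass{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\setenumerate[0]{label=\textbf{(\roman*)}}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\title{Short proofs for path integrals and stable SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
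For driftless Brownian equations on the line, weak existence and uniqueness are decided by an integral test of Engelbert and Schmidt. Baguley, D\"oring and Kyprianou found the corresponding test for
\[
	\ddd Z_t=\sigma(Z_{t-})\dd X_t
\]
when $X$ is $\alpha$-stable with $\alpha\in(0,1)$, deriving it from a finiteness criterion for path integrals of standard Markov processes. We give short proofs of both results. A pathwise inequality replaces the analysis of a time-changed Markov process, and one application of the strong Markov property replaces Hunt's hypothesis (H) and the regularity theory of excessive functions. The argument needs no symmetry and gives a formula for the probability that a path integral is finite.
\end{abstract}

%------------------------------------------------------------------------------
\section{Introduction}

One of the oldest ways to solve a one-dimensional stochastic differential equation is to run the driving noise at a state-dependent speed. Consider
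\begin{align}\label{eq:sde}
	\ddd Z_t=\sigma(Z_{t-})\dd X_t,\qquad Z_0=z\in\R,
\end{align}
where $\sigma:\R\to[0,\infty)$ is Borel and $X$ is a strictly $\alpha$-stable L\'evy process. By scaling, the appropriate speed is $\sigma^\alpha$. Questions about weak solutions thus become questions about the path integrals
\[
	I_t=\int_0^t f(X_s)\dd s,\qquad t\in[0,\infty],
\]
of the function $f=\sigma^{-\alpha}$, which is infinite wherever $\sigma$ vanishes.

Engelbert and Schmidt \cite{ES81,ES85} carried out this programme for Brownian motion. Zanzotto \cite{Z97,Z02} did so for $\alpha\in(1,2)$, where the required time-change theorem goes back to Rosi\'nski and Woyczy\'nski \cite{RW} and Kallenberg \cite{Kal}; see also Engelbert and Kurenok \cite{EK}. The sharp criteria in these cases come from local times, which do not exist for $\alpha\le1$. Path integrals without local times were studied by Batty \cite{Batty} for transient Brownian motion, by H\"ohnle and Sturm \cite{HS} for symmetric Markov processes, and by Kolb and Savov \cite{KS} for L\'evy processes drifting to infinity. Related analytic results are due to Grigor'yan and Hansen \cite{GH}. Baguley, D\"oring and Kyprianou \cite{BDK} obtained a test for arbitrary $f$ and arbitrary standard processes, and used it to settle the case $\alpha\in(0,1)$ of \eqref{eq:sde}. Our purpose is to reach their two main theorems by a shorter route. In the first, $U$ is the potential measure of $X$, and a set is avoidable if with positive probability it is never visited.

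\begin{theorem*}[{\cite[Theorem 2.3]{BDK}}]
For a standard Markov process $X$ on $E$, a Borel function $f:E\to[0,\infty]$ and a point $z\in E$, these two statements are equivalent:
\begin{enumerate}
	\item $\P_z(I_\infty<\infty)>0$;
	\item some $\P_z$-avoidable set $B$ satisfies $\int_{E\setminus B}f(x)\,U(z,\ddd x)<\infty$.
\end{enumerate}
\end{theorem*}

For the second, call a set thin if almost surely it is not visited during some time interval $(0,\varepsilon)$. Put $N(\sigma)=\{x\in\R:\sigma(x)=0\}$ and
\begin{align}\label{eq:O}
	\cO(\sigma,\alpha)=\Big\{x\in\R:\int_{\R\setminus B}\sigma(y)^{-\alpha}|x-y|^{\alpha-1}\dd y=\infty\text{ for every $\P_x$-thin }B\Big\}.
\end{align}

\begin{theorem*}[{\cite[Theorem 5.6]{BDK}}]
For $\alpha\in(0,1)$, equation \eqref{eq:sde} has
\begin{enumerate}
	\item a non-trivial local weak solution from $z$ if and only if $z\notin\cO(\sigma,\alpha)$;
	\item a global weak solution from every $z$ if and only if $\cO(\sigma,\alpha)\subseteq N(\sigma)$;
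	\item a non-trivial global weak solution from every $z$ if and only if $\cO(\sigma,\alpha)=\emptyset$;
	\item a global weak solution, unique in law, from every $z$ if and only if $\cO(\sigma,\alpha)=N(\sigma)$.
\end{enumerate}
\end{theorem*}

As in \cite{BDK}, global solutions may explode. The driving process is symmetric in the December 2020 arXiv version of \cite{BDK} and two-sided in the published version. Our proof covers every non-zero strictly stable process of index $\alpha\in(0,1)$, including the monotone ones. We know of no proof of either theorem outside \cite{BDK}; our numbering and comparisons refer to the arXiv version. The savings come at two places.

\textbf{The integral test}: In \cite{BDK} the first theorem follows from five auxiliary results (Lemma 2.5 to Proposition 2.9). These use the fine topology, Volkonskii's theorem on time-changed strong Markov processes and a transience argument of Getoor. We keep the same sets $B$, but observe that along every path
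\begin{align}\label{eq:pathwise}
	\int_0^\infty f(X_t)\,\1_{\{\int_t^\infty f(X_s)\dd s\le a\}}\dd t\le a.
\end{align}
In words, the last $a$ units of the integral contribute at most $a$. Taking expectations gives the integral test, and a maximal inequality gives avoidability.

\textbf{The end of the clock}: Let $\rho$ be the time at which $I$ becomes infinite. The main step towards the second theorem in \cite{BDK} is Proposition 5.2, which identifies $\rho$ with the hitting time of $\cO(\sigma,\alpha)$. That identity fails for general Markov processes. Its proof uses strong Feller resolvents, Hunt's hypothesis (H), and the equivalence of (H) with regularity of excessive functions. We do without it. If $I_\rho=\infty$, the time-changed process never gets as far as time $\rho$, so the position $X_\rho$ is irrelevant. If $\rho$ and $I_\rho$ are both finite, the strong Markov property at $\rho$ shows at once that $X_\rho\in\cO(\sigma,\alpha)$.

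The remaining steps follow known lines and are credited where they occur. No result of \cite{BDK} is assumed, and we also prove the time-change theorem that is quoted there.

\subsection*{Organisation of the article}
Section \ref{sec:infinite} proves the first theorem in a quantitative form. Section \ref{sec:small} studies the time $\rho$ and gives the probabilistic meaning of \eqref{eq:O}. Section \ref{sec:sde} contains the time-change and the proof of the second theorem.

%------------------------------------------------------------------------------
\section{Path Integrals over Infinite Time}\label{sec:infinite}

\subsection{Setting}
Let $X$ be a standard Markov process in the sense of Blumenthal and Getoor \cite{BG}, with Borel transition function, on a locally compact Hausdorff space $E$ with countable base. We write $\partial$ for the cemetery, $\zeta$ for the lifetime, $\theta_t$ for the shifts and $(\F_t)$ for the usual right-continuous completed filtration. Fix a Borel function $f:E\to[0,\infty]$, with the conventions $f(\partial)=0$ and $0\cdot\infty=0$. The potential measure is given by
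\[
	\int_E g(x)\,U(z,\ddd x)=\E_z\Big[\int_0^\zeta g(X_t)\dd t\Big],\qquad g\ge0\text{ Borel}.
\]
For a Borel set $B\subseteq E$ let
\[
	D_B=\inf\{t\ge0:X_t\in B\},\qquad T_B=\inf\{t>0:X_t\in B\}.
\]
The set $B$ is \emph{$\P_z$-avoidable} if $\P_z(D_B=\infty)>0$, and \emph{$\P_z$-thin} if $\P_z(T_B>0)=1$. Finite unions of thin sets are thin, and avoidable sets are thin by Blumenthal's zero-one law.

For compact $K$, right-continuity gives $X_{D_K}\in K$ on $\{D_K<\infty\}$. We pass from compact sets to Borel sets by the standard approximation theorem: for every Borel $B\subseteq E$ and $z\in E$ there are compact sets $K_1\subseteq K_2\subseteq\dots\subseteq B$ with
\begin{align}\label{eq:approx}
	D_{K_n}\downarrow D_B\qquad\P_z\text{-almost surely}.
\end{align}
This is stated for hitting times in \cite[I.10.19]{BG}. If $z\notin B$ these agree with the entry times, and if $z\in B$ one takes $K_n=\{z\}$.

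\subsection{The Probability of Finiteness}

\begin{theorem}\label{thm:test}
For every $z\in E$,
\begin{align}\label{eq:formula}
	\P_z(I_\infty<\infty)=\sup\Big\{\P_z(D_B=\infty):B\subseteq E\text{ Borel},\ \int_{E\setminus B}f(x)\,U(z,\ddd x)<\infty\Big\}.
\end{align}
In particular, $\P_z(I_\infty<\infty)>0$ if and only if $\int_{E\setminus B}f(x)\,U(z,\ddd x)<\infty$ for some $\P_z$-avoidable set $B$.
\end{theorem}

The case in which both sides equal one is the almost sure test \cite[Theorem 2.10]{BDK}. The supremum is approached along the following sets. Their complements are the super-finite sets of \cite{BDK}; such level sets were used earlier by Kolb and Savov \cite{KS}, who build on Batty \cite{Batty}.

\begin{lemma}\label{lem:two}
For $a\in(0,\infty)$ and $c\in(0,1)$ put $h(x)=\P_x(I_\infty\le a)$ and $B=\{x\in E:h(x)\le c\}$. Then, for every $z\in E$,
\[
	\int_{E\setminus B}f(x)\,U(z,\ddd x)\le\frac ac
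	\qquad\text{and}\qquad
	\P_z(D_B<\infty)\le\frac{\P_z(I_\infty>a)}{1-c}.
\]
\end{lemma}

\begin{proof}
The function $h$ is Borel, hence so is $B$. The remaining integral $I_\infty\circ\theta_t=\int_t^\infty f(X_s)\dd s$ is non-increasing in $t$. So the set $\{t:I_\infty\circ\theta_t\le a\}$ is either empty or a half-line, and at the left endpoint $t_0$ of that half-line monotone convergence gives $\int_{t_0}^\infty f(X_t)\dd t\le a$. This proves \eqref{eq:pathwise}. By Tonelli's theorem and the Markov property at each fixed $t$,
\[
	\int_E f(x)h(x)\,U(z,\ddd x)=\int_0^\infty\E_z\big[f(X_t)\1_{\{I_\infty\circ\theta_t\le a\}}\big]\dd t\le a.
\]
The first bound follows because $h>c$ on $E\setminus B$.

For compact $K\subseteq B$, the strong Markov property at $D_K$ gives
\begin{align*}
	\P_z(I_\infty>a)&\ge\P_z(D_K<\infty,\ I_\infty\circ\theta_{D_K}>a)\\
	&=\E_z\big[1-h(X_{D_K});\,D_K<\infty\big]\ge(1-c)\,\P_z(D_K<\infty).
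\end{align*}
The second bound now follows from \eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
If $B$ is admissible in \eqref{eq:formula}, then $\int_0^\infty(f\1_{E\setminus B})(X_t)\dd t$ has finite mean and so is almost surely finite. It equals $I_\infty$ on $\{D_B=\infty\}$, which proves ``$\ge$''. By Lemma \ref{lem:two} the supremum is at least $1-\P_z(I_\infty>a)/(1-c)$. Letting $a\uparrow\infty$ and $c\downarrow0$ proves ``$\le$''.
\end{proof}

Both halves of the lemma have classical relatives. Weighting the integrand by a function of the remaining integral is familiar from Feynman--Kac theory, where $\E_x[\ee^{-I_\infty}]$ takes the place of $h$; compare Schilling and Vondra\v cek \cite[Section 3]{SV}. The second bound is the maximal inequality for the excessive function $1-h$, and similar estimates appear in the proofs of Lemma 2.8 and Theorem 2.10 of \cite{BDK}.

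%------------------------------------------------------------------------------
\section{Path Integrals over Small Time}\label{sec:small}

In the same setting, define
\[
	\rho=\inf\{t\ge0:I_t=\infty\},\qquad \cO=\{x\in E:\P_x(\rho=0)=1\}.
\]
The process $I$ is adapted and, by monotone convergence, left-continuous. Hence $\rho$ is a stopping time and $I_\rho$ is $\F_\rho$-measurable. The set $\cO$ is Borel, and $\P_x(\rho>0)=1$ for $x\notin\cO$ by Blumenthal's zero-one law. If $\rho$ is finite, then $I$ either increases continuously to infinity or jumps there immediately after time $\rho$. The second alternative is the event
\[
	\Lambda=\{\rho<\infty,\ I_\rho<\infty\}\in\F_\rho.
\]

\begin{proposition}\label{prop:rho}
For every $z\in E$, the following hold $\P_z$-almost surely:
\begin{enumerate}
	\item $X_t\notin\cO$ for all $t<\rho$;
	\item $X_\rho\in\cO$ on $\Lambda$.
\end{enumerate}
\end{proposition}

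\begin{proof}
\textbf{(i)}: For compact $K\subseteq\cO$, the strong Markov property gives $\rho\circ\theta_{D_K}=0$ almost surely on $\{D_K<\infty\}$, so that $\rho\le D_K$. By \eqref{eq:approx}, $\rho\le D_\cO$.

\textbf{(ii)}: On $\Lambda$ we have $I_\rho<\infty=I_{\rho+t}$ for all $t>0$, and therefore $\rho\circ\theta_\rho=0$. By the strong Markov property,
\[
	\P_z(\Lambda)=\E_z\big[\P_{X_\rho}(\rho=0);\,\Lambda\big].
\]
Thus $\P_{X_\rho}(\rho=0)=1$ almost surely on $\Lambda$.
\end{proof}

\subsection{The Test for Stable Processes}
From now on $\alpha\in(0,1)$, and \emph{stable process} means a L\'evy process on $\R$ whose increments are the sums of its jumps and whose L\'evy measure is
\[
	\nu(\ddd y)=\big(c_+\1_{\{y>0\}}+c_-\1_{\{y<0\}}\big)|y|^{-1-\alpha}\dd y.
\]
Here $c_+,c_-\ge0$ are fixed and not both zero. The increment over time $t$ has density $t^{-1/\alpha}p(t^{-1/\alpha}\,\cdot\,)$, where $p$ is a bounded probability density. Integration in $t$ gives
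\begin{align}\label{eq:potential}
	U(x,\ddd y)=\big(k_+\1_{\{y>x\}}+k_-\1_{\{y<x\}}\big)|x-y|^{\alpha-1}\dd y,
\end{align}
with $k_\pm=\alpha\int_0^\infty v^{-\alpha}p(\pm v)\dd v<\infty$. Since $U(x,\cdot)$ is finite on compact sets, the process is transient: $|X_t|\to\infty$ almost surely \cite[Theorem 35.4]{Sato}.

The next result localises Theorem \ref{thm:test} by a last exit time, as in \cite[Theorem 4.1]{BDK}.

\begin{proposition}\label{prop:thin}
Let $X$ be a stable process. Then $x\notin\cO$ if and only if some $\P_x$-thin set $B$ satisfies
\[
	\int_{\R\setminus B}f(y)|x-y|^{\alpha-1}\dd y<\infty.
\]
In particular, $\cO=\cO(\sigma,\alpha)$ when $f=\sigma^{-\alpha}$.
\end{proposition}

\begin{proof}
Given such a set $B$, \eqref{eq:potential} yields $\E_x[I_{T_B}]\le\int_{\R\setminus B}f(y)\,U(x,\ddd y)<\infty$. Hence $\rho\ge T_B>0$ almost surely, and $x\notin\cO$.

Conversely, let $x\notin\cO$, and let $L_r$ be the last exit time from $G_r=(x-r,x+r)$. Under $\P_x$ it is finite by transience and has the law of $r^\alpha L_1$ by scaling. So $\P_x(L_r<\rho)>0$ for some $r>0$. On this event the path integral of $f\1_{G_r}$ over $[0,\infty)$ is finite, and Theorem \ref{thm:test} provides a $\P_x$-avoidable set $B_0$ with
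\[
	\int_{G_r\setminus B_0}f(y)\,U(x,\ddd y)<\infty.
\]
The set $B=B_0\cup(\R\setminus G_r)$ is $\P_x$-thin, and by \eqref{eq:potential} it has the required property if $k_+,k_->0$. If one of these constants vanishes, we add the corresponding open half-line to $B$. The process spends no time there, so by right-continuity it never enters, and $B$ remains thin.
\end{proof}

%------------------------------------------------------------------------------
\section{Stable Differential Equations}\label{sec:sde}

Let $\Psi(\xi)=\int(1-\ee^{\ii\xi y})\,\nu(\ddd y)$. Given a filtration $(\F_t)$ satisfying the usual conditions, a c\`adl\`ag adapted process $X$ is \emph{$(\F_t)$-stable} if
\[
	\E\big[\ee^{\ii\xi(X_t-X_s)}\,\big|\,\F_s\big]=\ee^{-(t-s)\Psi(\xi)},\qquad s\le t,\ \xi\in\R.
\]
Its jump measure then has compensator $\ddd s\,\nu(\ddd y)$. In particular:
\begin{equation}\label{eq:null}
	\parbox{0.8\textwidth}{a predictable set of times that is almost surely Lebesgue-null almost surely contains no jump time of $X$.}
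\end{equation}
Sums over time will always run over jump times. Stability enters through the identity
\begin{align}\label{eq:scaling}
	\int g(by)\,\nu(\ddd y)=b^\alpha\int g(y)\,\nu(\ddd y),\qquad b\in[0,\infty),
\end{align}
valid for $\nu$-integrable $g$ with $g(0)=0$.

For a finite predictable process $H\ge0$, the stochastic integral $\int_0^tH_s\dd X_s$ exists if and only if $\int_0^tH_s^\alpha\dd s<\infty$ almost surely \cite[Theorem 3.1]{Kal}, and it is then the absolutely convergent sum $\sum_{s\le t}H_s\Delta X_s$. (The condition is necessary because, up to a constant, $\int_0^tH_s^\alpha\dd s$ compensates the finite number of jumps with $H_s|\Delta X_s|>1$. Absolute convergence is shown in Lemma \ref{lem:clock} below.)

Let $Z$ be an adapted process which is real-valued and c\`adl\`ag before its lifetime $\zeta$, and equal to $\partial$ from then on. It may die only by explosion: if $\zeta<\infty$, then $Z$ is unbounded on $[0,\zeta)$. For a Borel set $A\subseteq\R$ put $S=\inf\{t>0:Z_t\notin A\}\le\zeta$. We call $Z$ a \emph{weak solution on $A$} of \eqref{eq:sde} if, for some $(\F_t)$-stable process $X$, almost surely $S>0$ and
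\begin{align}\label{eq:solution}
	\tau_t:=\int_0^t\sigma(Z_s)^\alpha\dd s<\infty,\qquad Z_t=z+\int_0^t\sigma(Z_{s-})\dd X_s,\qquad\text{for all }t<S.
\end{align}
The solution is \emph{global} if $A=\R$, so that $S=\zeta$, and \emph{local} otherwise. It is \emph{trivial} if almost surely $Z_t=z$ for all $t<S$.

\subsection{The Time-Change}
The following lemma is the theorem of Rosi\'nski and Woyczy\'nski \cite{RW} and Kallenberg \cite[Theorem 4.1]{Kal}, in a form that lets the clock become infinite. We include the usual exponential martingale proof. The lemma serves both to construct solutions, much as in \cite{EK}, and to represent them.

\begin{lemma}\label{lem:clock}
Let $X$ be $(\F_t)$-stable and $H$ predictable with values in $[0,\infty]$. Put
\[
	C_t=\int_0^tH_s^\alpha\dd s,\qquad\gamma_u=\inf\{t\ge0:C_t>u\}.
\]
On an extension of the probability space there are a filtration $\G_u\supseteq\F_{\gamma_u}$ and a $(\G_u)$-stable process $X'$ such that, almost surely,
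\[
	X'_{C_t}=\sum_{s\le t}H_s\Delta X_s\qquad\text{for all $t$ with }C_t<\infty.
\]
These sums have finite terms and converge absolutely.
\end{lemma}

\begin{proof}
Let $\bar C=\sup\{C_t:C_t<\infty\}$. The process $C$ is left-continuous, and continuous on the interval where it is finite, so $C_{\gamma_u}=u\wedge\bar C$, also when $\gamma_u=\infty$. Fix $v<\infty$. By \eqref{eq:null}, $H$ is finite at all jump times up to $\gamma_v$. Compensation and \eqref{eq:scaling} give
\begin{align}\label{eq:abs}
	\E\Big[\sum_{s\le\gamma_v}1\wedge|H_s\Delta X_s|\Big]=\E[C_{\gamma_v}]\int(1\wedge|y|)\,\nu(\ddd y)<\infty.
\end{align}
Hence $V_t=\sum_{s\le t}H_s\Delta X_s$ converges absolutely for all $t\le\gamma_v$.

For $\xi\in\R$ the process $M_t=\exp(\ii\xi V_t+\Psi(\xi)C_t)$ is bounded on $[0,\gamma_v]$. The chain rule for paths of finite variation gives
\[
	M_t=1+\sum_{s\le t}M_{s-}\big(\ee^{\ii\xi H_s\Delta X_s}-1\big)+\Psi(\xi)\int_0^tM_{s-}H_s^\alpha\dd s,\qquad t\le\gamma_v.
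\]
The sum has integrable variation by \eqref{eq:abs}, and by \eqref{eq:scaling} the last term is minus its compensator. So $M$ stopped at $\gamma_v$ is a bounded martingale, and optional sampling gives $\E[M_{\gamma_v}/M_{\gamma_u}\,|\,\F_{\gamma_u}]=1$ for $u\le v$.

Adjoin a stable process $W$ independent of $\F_\infty$, and set
\[
	X'_u=V_{\gamma_u}+W_u-W_{u\wedge\bar C},\qquad\G_u=\F_{\gamma_u}\vee\sigma(W_r:r\le u).
\]
Then $X'$ is c\`adl\`ag and adapted. The contribution of $W$ to $X'_v-X'_u$ is its increment over $(u,v]\cap(\bar C,\infty)$, an interval of length $(v-u)-(C_{\gamma_v}-C_{\gamma_u})$. Conditioning first on $\F_\infty\vee\G_u$, we obtain
\[
	\E\big[\ee^{\ii\xi(X'_v-X'_u)}\,\big|\,\G_u\big]
	=\ee^{-(v-u)\Psi(\xi)}\,\E\big[M_{\gamma_v}/M_{\gamma_u}\,\big|\,\F_{\gamma_u}\big]
	=\ee^{-(v-u)\Psi(\xi)}.
\]
Thus $X'$ is stable for $(\G_u)$, and hence for its usual augmentation.

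If $C_t<\infty$, then $X'_{C_t}=V_{\gamma_{C_t}}$, and $C$ is constant on $[t,\gamma_{C_t}]$. Every time in $(t,\gamma_{C_t}]$ therefore lies in the predictable set
\[
	\Gamma=\{s>0:C_r=C_s<\infty\text{ for some rational }r\in[0,s)\}.
\]
Since $H=0$ Lebesgue-almost everywhere on $\Gamma$, \eqref{eq:null} shows that $X$ has no jump in $\Gamma\cap\{H>0\}$. Hence $V_{\gamma_{C_t}}=V_t$, simultaneously for all such $t$.
\end{proof}

\subsection{Existence and Uniqueness}
Fix $f=\sigma^{-\alpha}$, which takes values in $(0,\infty]$. Write $N=N(\sigma)$, and recall from Proposition \ref{prop:thin} that $\cO=\cO(\sigma,\alpha)$. Given a stable process $Y$ started at $z$, we compute $I$, $\rho$ and $\Lambda$ along the path of $Y$, and define
\[
	\varphi_t=\inf\{u\ge0:I_u>t\}\le\rho,\qquad Y_\infty=\partial.
\]
Because $f>0$, the map $I$ is an increasing homeomorphism of the interval $J=\{u\in[0,\infty):I_u<\infty\}$ onto its image, with inverse $\varphi$. The process $Y_\varphi$ has lifetime $I_\infty$, and there are two cases.
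\begin{itemize}
	\item Off $\Lambda$, the image $I(J)=[0,I_\rho)=[0,I_\infty)$ is the whole life of $Y_\varphi$. If $I_\infty<\infty$, then $J=[0,\infty)$ and $Y_\varphi$ explodes, since $|Y_u|\to\infty$.
	\item On $\Lambda$, we have $I(J)=[0,I_\rho]$, and $Y_{\varphi_t}=Y_\rho$ for all $t\ge I_\rho$. By Proposition \ref{prop:rho}(ii), this resting point belongs to $\cO$.
\end{itemize}

\begin{proposition}\label{prop:exist}
If $z\notin\cO$, then $Y_\varphi$ is a weak solution on $\R\setminus\cO$, and almost surely it is constant on no interval $[0,\varepsilon)$. If $\cO\subseteq N$, then $Y_\varphi$ is a global weak solution for every $z\in\R$.
\end{proposition}

\begin{proof}
Put $Z=Y_\varphi$, and apply Lemma \ref{lem:clock} to $Y$ with $H_u=1/\sigma(Y_{u-})$, so that $C=I$ and $\gamma=\varphi$. This gives a process $X$, stable for a filtration to which $Z$ is adapted, with
\[
	X_{I_u}=\sum_{r\le u}\frac{\Delta Y_r}{\sigma(Y_{r-})},\qquad u\in J,
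\]
where no denominator vanishes. For $t=I_u$ with $0<u\in J$ we get
\[
	\sigma(Z_{t-})\Delta X_t=\sigma(Y_{u-})\Delta X_{t}=\Delta Y_u,
\]
and substitution gives $\tau_t=u$. Since $Y-z$ is the sum of its jumps, \eqref{eq:solution} holds for all $t\in I(J)$.

Suppose $z\notin\cO$. Then $\rho>0$, so $I_\rho>0$. By Proposition \ref{prop:rho}(i), $Z$ stays in $\R\setminus\cO$ before time $I_\rho$. If that time is finite, then $Z_{I_\rho}\in\cO\cup\{\partial\}$ by the two cases above. So $Z$ is a solution on $\R\setminus\cO$, with $S=I_\rho$. As $\nu$ is infinite, $Y$ jumps at arbitrarily small times, and hence so does $Z$.

Suppose $\cO\subseteq N$. Only the times $t>I_\rho$ on $\Lambda$ remain to be checked. At these times $Z_{t-}=Y_\rho\in\cO\subseteq N$, so both sides of the equation stay constant.
\end{proof}

Next we compare the clock $\tau$ of an arbitrary solution with $\varphi$. This is the method of Engelbert and Schmidt \cite{ES85} and Zanzotto \cite{Z02}; see also Ethier and Kurtz \cite[Section 6.1]{EthK}.

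\begin{proposition}\label{prop:unique}
Let $Z$ be a weak solution on a set $A$, started at $z$. On an extension of the probability space there is a stable process $Y$ started at $z$ such that, almost surely,
\[
	Z_t=Y_{\tau_t}\quad\text{and}\quad\tau_t\le\varphi_t\le\rho\qquad\text{for all }t<S.
\]
If $N\subseteq\cO$, then $\tau_t=\varphi_t$ for all $t<S$.
\end{proposition}

\begin{proof}
The process $H_s=\sigma(Z_{s-})\1_{\{s\le S,\ s<\zeta\}}$ is predictable, because $s<\zeta$ holds exactly when $Z$ is real-valued and bounded on $[0,s)$. Lemma \ref{lem:clock} gives $Z_t=Y_{\tau_t}$ for $t<S$, with $Y=z+X'$. The substitution $u=\tau_s$ yields
\begin{align}\label{eq:compare}
	I_{\tau_t}=\int_0^tf(Z_s)\,\sigma(Z_s)^\alpha\dd s=\int_0^t\1_{\{Z_s\notin N\}}\dd s\le t,
\end{align}
and so $\tau_t\le\varphi_t\le\rho$.

Now let $N\subseteq\cO$. If $\tau_t=\rho$, there is nothing more to prove. If $\tau_t<\rho$, Proposition \ref{prop:rho}(i) shows that $Z_s=Y_{\tau_s}\notin N$ for all $s\le t$. Then \eqref{eq:compare} reads $I_{\tau_t}=t$, that is, $\tau_t=\varphi_t$.
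\end{proof}

We can now prove the second theorem of the introduction.

\begin{theorem}\label{thm:sde}
Let the driving process be any non-zero strictly stable process of index $\alpha\in(0,1)$, and let $\sigma:\R\to[0,\infty)$ be Borel. Equation \eqref{eq:sde} has
\begin{enumerate}
	\item a non-trivial local weak solution from $z$ if and only if $z\notin\cO(\sigma,\alpha)$;
	\item a global weak solution from every $z$ if and only if $\cO(\sigma,\alpha)\subseteq N(\sigma)$;
	\item a non-trivial global weak solution from every $z$ if and only if $\cO(\sigma,\alpha)=\emptyset$;
	\item a global weak solution, unique in law, from every $z$ if and only if $\cO(\sigma,\alpha)=N(\sigma)$. Every global solution is then of the form $Y_\varphi$ for a stable process $Y$ started at $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(i)--(iii)}: Proposition \ref{prop:exist} gives all three ``if'' statements. (In (i), if $\cO$ is empty, restrict the solution to $A=(z-1,z+1)$ to make it local.) For the converses, let $Z$ be any solution started at $z\in\cO$. In Proposition \ref{prop:unique} we then have $\rho=0$, so $\tau_t=0$ and $Z_t=z$ for all $t<S$. Thus $Z$ is trivial, which proves ``only if'' in (i) and (iii). Moreover $0=\tau_t=t\,\sigma(z)^\alpha$ for $0<t<S$, so $z\in N$. This proves ``only if'' in (ii).

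\textbf{(iv)}: Assume existence and uniqueness from every point. Then $\cO\subseteq N$ by (ii). From a point $z\in N\setminus\cO$, the constant process and the non-constant process $Y_\varphi$ would both be global solutions. Hence $\cO=N$.

Conversely, let $\cO=N$. Existence follows from (ii). If $Z$ is a global solution, Proposition \ref{prop:unique} gives $Z_t=Y_{\varphi_t}$ for $t<\zeta$. If $\zeta<\infty$, then $Z$ is unbounded on $[0,\zeta)$ while $Y$ is locally bounded, so $\varphi_t\uparrow\infty$ as $t\uparrow\zeta$. Consequently $Y_{\varphi_t}=\partial=Z_t$ for $t\ge\zeta$. Thus $Z=Y_\varphi$ at all times. Since $Y_\varphi$ is a fixed measurable function of the path of $Y$, the law of $Z$ is determined.
\end{proof}

\subsection{Explosion}
When $\cO\subseteq N$, the global solution $Y_\varphi$ has lifetime $I_\infty$, so \eqref{eq:formula} with $f=\sigma^{-\alpha}$ is a formula for its probability of explosion. Explosion has to be allowed in Theorem \ref{thm:sde}. For $\sigma(y)=1+y^2$, \eqref{eq:potential} gives $\E_z[I_\infty]<\infty$ for every $z$. In this example $\cO=N=\emptyset$, and the unique solution explodes almost surely.

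%------------------------------------------------------------------------------
\end{document}
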